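# Tight Externality and Average-Bias Bounds for Diverse Populations in Routing Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents in a routing game often optimize costs that differ from the true ones. Meir and Parkes bounded the resulting cost to each type of agent in terms of its own bias and the serial-parallel width $k$ of the network. We prove a sharp form of their theorem that needs neither of its two auxiliary smoothness assumptions. We also answer two of their open questions: the harm done by adversarial agents vanishes with their mass, and the biased price of anarchy (BPoA) of a symmetric game is bounded in terms of the average bias $q$ on every network. For polynomial costs of fixed degree $d$, the worst BPoA is $\Theta(q\min\{k,q\}^d)$ for all $k$ and $q$. We find the asymptotic leading constant unless $k=\Theta(q)$. For affine costs on unrestricted networks, the worst BPoA is exactly $(\sqrt q+\sqrt{q-1})^4$.

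## 1 Introduction

People who share a road network rarely agree on what a route costs. One driver avoids tolls, another fears unexpected delays, and a third misjudges the congestion. A traffic authority that measures only travel time therefore observes an equilibrium of a game other than the one it cares about. The *biased price of anarchy* (BPoA) is the worst ratio between the true cost of such an equilibrium and the optimal true cost.

**Smoothness in diverse populations.** Meir and Parkes [11] describe each type $i$ by biased-smoothness parameters $(\hat\lambda^i,\hat\mu^i)$. We call $q_i=\hat\lambda^i/(1-\hat\mu^i)$ its *bias index*. Their main result, the Smoothness theorem, also assumes that the true costs are $(\lambda,\mu)$-smooth and that the perceived costs of type $i$ are $(\lambda^i,\mu^i)$-smooth. If type $i$ has mass $r_i$ out of a total of one, and the serial-parallel width is at most $k$, it bounds the true cost to this type by

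$$
SC_i\le r_i\,q_i\cdot\frac{\lambda}{(1-\sqrt\mu)^2}\cdot\frac{\lambda^i}{1-\mu^i}\cdot\frac{OPT_i(k)}{k}. \tag{1}
$$

Here $OPT_i(R)$ is the optimal cost of routing $R$ units between the terminals of type $i$.

**Research goals.** We ask three questions. The second and the first half of the third are posed in [11].

- What is the sharp form of (1), and which assumptions does it need?
- Does the externality caused by adversarial agents vanish as their mass tends to zero?
- Can the BPoA be bounded by the average bias, regardless of the network? If so, when does the width matter?

### 1.1 Paper structure and contribution

After the definitions in Section 2, Section 3 shows that a mass $\epsilon$ of arbitrary agents harms the others no more than an $O(\epsilon)$ increase in demand. The sharp coefficient is given by a new parameter, the *bond width*. No function of $k$ can replace it.

When the benchmark is the optimum, $k$ does suffice. Section 4 proves that biased smoothness alone gives

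$$
\frac{SC_i}{r_i}\le\frac{q_i\,OPT_i(R)-OPT_i(B)}{R-B}\qquad\text{for } B=k(1-r_i)\text{ and all }R\ge B+r_i .
$$

This implies (1) without the factor $\lambda^i/(1-\mu^i)$. Equality is attained for every $k$ and every $q_i>1$.

Section 5 gives average-bias bounds on arbitrary networks. For a class containing all affine and monomial costs, the bound is tight for every distribution of indices with rational masses.

Section 6 combines width and bias. For symmetric games with polynomial costs of degree $d$ and average index $q$,

$$
\mathrm{BPoA}\le K_d\,q\,\min\{k,K_dq\}^d,\qquad K_d=\frac{(d+1)^{d+1}}{d^d}<\mathrm e(d+1).
$$

This is tight for all $k$ and $q$, up to a factor depending only on $d$. It is asymptotically exact when $q\to\infty$ and $k/q$ tends to $0$ or $\infty$. The two longer constructions appear in Appendices A and B.

### 1.2 Related Work

The closest work is [11]. Besides (1), it proves the structure-independent bound $(d+1)^{d+2}\mathrm e^{d+1}(\max_iq_i)^{d+1}$ when both true and perceived costs are polynomials. Our Theorem 5.1 replaces the maximum by the average, lowers the constant, and does not require polynomial perceived costs. Deligkas and Meir [6] characterize acyclic networks of bounded serial-parallel width.

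Smoothness for modified costs was used for tolls by Bonifaci et al. [2] and for altruism by Chen et al. [3], who also treat diverse altruism on parallel links. Nikolova and Stier-Moses [12] and Kleer and Schäfer [8, 9] compare equilibria under bounded deviations with undisturbed equilibria. In particular, [8] gives tight bounds for heterogeneous sensitivities on series-parallel networks.

Christodoulou et al. [5] prove that $\alpha$-approximate equilibria have price of anarchy $\alpha^{d+1}$ when $\alpha^d\ge d+1$. We reuse their upper-bound argument and the bicriteria argument of Roughgarden and Tardos [13]. Takalloo and Kwon [14] realize the multi-commodity lower bound of [5] by perception errors. Cheng and Jiang [4] give tight comparisons between approximate and exact equilibria. Our lower bounds need other constructions, because all agents share their terminals and a biased agent's route must be nearly optimal along every subpath.

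Malicious traffic was studied by Karakostas and Viglas [7] and by Babaioff et al. [1]. The zigzag network that we use as a building block comes from [1, 11].

## 2 Preliminaries

### 2.1 Nonatomic routing games

A game is played on a directed multigraph $G=(V,E)$. Type $i$ has terminals $s_i,t_i$ and mass $r_i>0$, with $\sum_ir_i=1$. Its agents choose simple $s_i$–$t_i$ paths, whose union is $G|_i$. The game is *symmetric* if all types have the same terminals $s,t$.

The true cost $c_e$ of an edge is nonnegative, nondecreasing and differentiable, and $\ell_e(x)=xc_e(x)$ is convex. Type $i$ perceives a nonnegative, nondecreasing, continuous cost $\hat c^i_e$.

A flow $f$ puts load $f_{e,i}$ of type $i$ on edge $e$, and $f_e=\sum_if_{e,i}$. It is an *equilibrium* if every agent uses a path of minimum perceived cost. We denote this minimum for type $i$ by $\theta_i$. The true costs are

$$
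SC_i=\sum_ef_{e,i}c_e(f_e),\qquad SC=\sum_iSC_i=\sum_e\ell_e(f_e).
$$

The function $OPT_i(R)$ is convex and vanishes at $0$. In symmetric games we drop the subscript, and the BPoA is the supremum of $SC/OPT(1)$ over equilibria.

### 2.2 Width parameters

Let $k_i$ be the largest number of edges that a path available to some agent shares with an inclusion-minimal $s_i$–$t_i$ cut. This is the quantity that the proofs in [11] bound by $k$. In a symmetric game it is the *serial-parallel width* $\mathrm{SPW}(G)$. In any acyclic game it equals $\mathrm{SPW}(G|_i)$, since the part of a path between its first and last cut edges extends to an $s_i$–$t_i$ path.

A *bond* of $G|_i$ is a vertex set $S$ with $s_i\in S$ and $t_i\notin S$, such that $S$ and its complement both induce connected subgraphs when directions are ignored. The *bond width* $\beta_i$ is the largest number of edges of $G|_i$ that leave one bond and lie on one available path.

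A minimal cut is the set of edges leaving some vertex set. Edges that leave a vertex set and lie on one simple path are vertex-disjoint. Hence $k_i,\beta_i\le|V|/2$.

### 2.3 Smoothness for biased costs

As in [11], $c$ is $(\hat\lambda,\hat\mu)$-*biased-smooth* with respect to $\hat c$, where $\hat\mu<1$, if $\ell(x)+\hat c(x)(y-x)\le\hat\lambda\ell(y)+\hat\mu\ell(x)$ for all $x,y\ge0$. Dividing all perceived costs of a type by $1-\hat\mu$ changes no equilibrium. We always do so, and say that type $i$ has *index* $q_i\ge1$ if

$$
\ell_e(x)+\hat c^i_e(x)(y-x)\le q_i\,\ell_e(y)\qquad\text{for all }e\text{ and }x,y\ge0. \tag{2}
$$

The average index is $\bar q=\sum_ir_iq_i$.

A cost is $(\lambda,\mu)$-*smooth* if $c(x)y\le\lambda\ell(y)+\mu\ell(x)$. We take $0<\mu<1$ and put $\Lambda=\lambda/(1-\sqrt\mu)^2$. As in [11], applying the definition to the pair $(\tau x,x)$ gives

$$
\ell(\tau x)\le(\tau-1)\Lambda\,\ell(x)\qquad\text{for }\tau=\mu^{-1/2}. \tag{3}
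$$

Fix an integer $d\ge1$. A cost has *degree at most $d$* if $c(\tau x)\le\tau^dc(x)$ for all $\tau\ge1$. Polynomials always have nonnegative coefficients, so this extends the usual notion. Define

$$
\kappa^+(q)=\inf_{\tau>1}\frac{q\tau^{d+1}-1}{\tau-1},\qquad
\kappa^-(q)=\sup_{0\le\tau<1}\frac{1-q\tau^{d+1}}{1-\tau},\qquad
\sigma(q)=\frac{\kappa^+(q)}{\kappa^-(q)} .
$$

Thus

$$
\kappa^-(q)\le\alpha\le\kappa^+(q)\iff 1+\alpha(\tau-1)\le q\tau^{d+1}\ \text{ for all }\tau\ge0. \tag{4}
$$

**Lemma 2.1.**

(a) *If $c,\hat c$ satisfy (2) with index $q$, then $\hat c\ge c$. Moreover, $\hat c\le\Lambda qc$ if $c$ is $(\lambda,\mu)$-smooth, and $\hat c\le\kappa^+(q)c$ if $c$ has degree at most $d$.*

(b) *The perceived cost $\alpha c$ satisfies (2) with index $q$ if $c(x)=ax^d$ and $\kappa^-(q)\le\alpha\le\kappa^+(q)$, or if $c$ is constant and $1\le\alpha\le q$.*

(c) *The function $\kappa^+$ is increasing and concave, and*

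$$
K_d(q-1)+d+1\le\kappa^+(q)\le K_dq-d,\qquad 1\le\kappa^-(q)\le d+1 .
$$

*Also $\sigma(q)\ge q$, and $\sigma(q)\sim K_dq$ as $q\to\infty$.*

(d) *For $d=1$, $\sigma(q)=(\sqrt q+\sqrt{q-1})^2$, which is concave.*

*Proof.* For (a), put $y=0$ or $y=\tau x$ in (2) and use (3) or the degree bound. Continuity covers $x=0$. Part (b) follows from (4) for monomials and is immediate for constants.

For (c), $\kappa^+$ is the infimum of the affine functions

$$
q\mapsto(q-1)\frac{\tau^{d+1}}{\tau-1}+\frac{\tau^{d+1}-1}{\tau-1}.
$$

Both fractions are at least $d+1$. The first has minimum $K_d$, at $\tau=1+1/d$, where the second equals $K_d-d$. This proves the claims on $\kappa^+$ and gives $\kappa^+(q)\ge(d+1)q$. The bounds on $\kappa^-$ follow from $\tau=0$ and from $(1-\tau^{d+1})/(1-\tau)\le d+1$. Finally, $\kappa^-(q)\le(1-q^{-1/(d+1)})^{-1}\to1$.

For (d), (4) gives $\kappa^\pm(q)=2q\pm2\sqrt{q(q-1)}$. Hence $\sigma(q)=2q-1+2\sqrt{q(q-1)}$. ∎

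## 3 Bounding Externalities

This section concerns perceived costs only. Let $C^i(R)$ be the equilibrium cost per agent when $R$ units of type $i$ use the network alone. The Externality theorem of [11] states that $\theta_i\le C^i(k_i)$, however few agents of other types there are. The next bound tends to the undisturbed cost as their mass tends to zero.

**Theorem 3.1.** *Let $\epsilon=1-r_i$. In every equilibrium, $\theta_i\le C^i\big(1+(\beta_i-1)\epsilon\big)$.*

The proof compares distance labels, in the spirit of Lin et al. [10].

*Proof.* Let $f$ be the equilibrium. Let $g$ be an equilibrium of $R=r_i+\beta_i\epsilon$ units of type $i$ alone. Let $\pi$ and $\pi'$ be the perceived distances from $s_i$ in $G|_i$ under $f$ and $g$. Suppose that $\pi(t_i)>\pi'(t_i)$.

Ignoring directions, let $T$ be the component of $t_i$ in $\{v:\pi(v)>\pi'(v)\}$. Let $S$ be the component of $s_i$ in the complement of $T$. Every other component of that complement is adjacent to $T$, so $S$ is a bond. Each edge between $S$ and its complement has $\pi\le\pi'$ at its end in $S$, and $\pi>\pi'$ at its other end.

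If $e=(u,v)$ leaves $S$ and $g_e>0$, then

$$
\hat c^i_e(f_e)\ge\pi(v)-\pi(u)>\pi'(v)-\pi'(u)=\hat c^i_e(g_e),
$$

so $f_e>g_e$. At least one such edge exists. If $e=(u,v)$ enters $S$ and $f_{e,i}>0$, then

$$
\hat c^i_e(f_e)=\pi(v)-\pi(u)<\pi'(v)-\pi'(u)\le\hat c^i_e(g_e),
$$

so $f_{e,i}<g_e$. Summing over the edges that leave and enter $S$,

$$
R=\sum_{\rm out}g_e-\sum_{\rm in}g_e<\sum_{\rm out}f_e-\sum_{\rm in}f_{e,i}=r_i+\sum_{\rm out}(f_e-f_{e,i})\le r_i+\beta_i\epsilon .
$$

This is a contradiction. ∎

### 3.1 Lower bound

Duplicating every edge of a network changes neither width. After duplication, Theorem 3.1 is tight on every acyclic network.

**Proposition 3.2.** *Let $G$ be an acyclic network of bond width $\beta$ in which every edge lies on an $s$–$t$ path, and duplicate its edges. There are affine costs for two types such that $C^1$ is strictly increasing near $1$ and, for all small $r_2=\epsilon$, some equilibrium has $\theta_1=C^1(1+(\beta-1)\epsilon)$. Moreover, $\beta$ is unbounded on acyclic networks with $\mathrm{SPW}(G)\le2$.*

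*Proof.* Choose a bond $S$ and a path $p$ attaining $\beta$. Choose a unit flow $g$ that is positive exactly on the original edges. Choose a potential $\pi$ with $\pi(s)=0$ and $\Delta_e=\pi(v)-\pi(u)>0$ for each edge $e=(u,v)$.

For type 1, an original edge between $S$ and its complement costs $\Delta_ex/g_e$. Any other original edge costs $\Delta_e$, and a duplicate costs $\pi(t)+1$.

Add a small $\delta$ to $\pi$ outside $S$. Add $\delta g_e/\Delta_e$ to the load of each original edge leaving $S$, and subtract that amount on each original edge entering $S$. The cost of every original edge again equals its potential difference. The net flow out of $S$ becomes $1+\Gamma\delta$, for a constant $\Gamma>0$. Both sides of the bond are connected, so changes of size $O(|\delta|)$ on the constant-cost original edges restore conservation. Hence $C^1(1+\Gamma\delta)=\pi(t)+\delta$.

Take $\Gamma\delta=(\beta-1)\epsilon$. Let type 2 follow the $\beta$ edges of $p$ that leave $S$ and the duplicates of its other edges. It perceives cost $0$ on these edges and $1$ elsewhere. Remove $\epsilon$ units of type 1 from each of the $\beta$ edges, and restore conservation as before. Type 1 now has mass $1-\epsilon$, and no edge cost has changed. This is the required equilibrium.

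For the last claim, take a path $a_1b_1a_2b_2\cdots a_nb_nt$. Add vertices $s,u$ and the edges $su$, $ut$, $sa_j$ and $ub_j$ for all $j$. The bond $\{s,a_1,\dots,a_n\}$ shows that $\beta\ge n$. The head of an edge in a minimal cut reaches $t$ without meeting the cut, and every vertex except $s,u$ has a unique path to $t$. So on any path, a cut edge other than $su$ is the last cut edge. Thus $\mathrm{SPW}(G)\le2$. ∎

## 4 Structure-dependent Bounds

The proof of (1) passes through the equilibrium cost $C^i$. By Proposition 3.2, that comparison cannot be made at demand $1+(k-1)\epsilon$. We compare with the optimum directly.

### 4.1 Upper bound

**Theorem 4.1 (Sharp smoothness theorem).** *Let type $i$ have index $q_i$, let $k\ge k_i$, and put $B=k(1-r_i)$. In every equilibrium, for every $R\ge B+r_i$,*

$$
\frac{SC_i}{r_i}\le\frac{q_i\,OPT_i(R)-OPT_i(B)}{R-B}.
$$

In words, the other agents do no more harm than $B$ units of optimally routed background traffic. The costs need not be smooth. The proof uses the equilibrium condition only for type $i$, so the other agents may choose their paths arbitrarily.

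The main step finds a part of the optimum that fits on top of the other agents' load.

**Lemma 4.2.** *Let $b_e\ge0$ be loads whose sum over each minimal $s$–$t$ cut is at most $B$. Every $s$–$t$ flow $o$ of value $R\ge B$ is the sum of nonnegative flows $g$ and $h$, of values $R-B$ and $B$, such that $h_e\ge b_e$ whenever $g_e>0$.*

*Proof.* Give edge $e$ capacity $\max\{o_e-b_e,0\}$. Every cut contains a minimal cut, whose capacity is at least $R-B$. By the max-flow min-cut theorem, a flow $g$ of value $R-B$ respects these capacities. Put $h=o-g$. ∎

*Proof of Theorem 4.1.* Write $q=q_i$, $x_e=f_{e,i}$ and $b_e=f_e-x_e$. By the definition of $k_i$, Lemma 4.2 applies to $b$ and an optimal $s_i$–$t_i$ flow $o$ of value $R$. We claim that every edge satisfies

$$
x_ec_e(f_e)+\hat c^i_e(f_e)(g_e-x_e)\le q\,\ell_e(o_e)-\ell_e(h_e). \tag{5}
$$

If $g_e=0$, the left side is nonpositive by Lemma 2.1(a), and the right side is $(q-1)\ell_e(o_e)\ge0$.

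If $g_e>0$, apply (2) at the points $f_e$ and $b_e+g_e$. Since $\ell_e(f_e)\ge x_ec_e(f_e)+\ell_e(b_e)$, the left side of (5) is at most $q\ell_e(b_e+g_e)-\ell_e(b_e)$. The function

$$
z\mapsto q\ell_e(z+g_e)-\ell_e(z)=(q-1)\ell_e(z+g_e)+\big(\ell_e(z+g_e)-\ell_e(z)\big)
$$

is nondecreasing, because $\ell_e$ is nondecreasing and convex. As $b_e\le h_e$, this proves (5).

At the equilibrium loads, the perceived cost of $g$ is at least $\theta_i(R-B)$, and that of $x$ is exactly $\theta_ir_i$. Summing (5) therefore gives

$$
SC_i+\theta_i(R-B-r_i)\le q\,OPT_i(R)-OPT_i(B).
$$

Finally, $\theta_i\ge SC_i/r_i$ by Lemma 2.1(a), and $R-B-r_i\ge0$. ∎

### 4.2 Implications

**Corollary 4.3.** *In the setting of Theorem 4.1, let $R_0=1+(k-1)(1-r_i)\le k$.*

1. *Always, $SC_i\le q_i\,OPT_i(R_0)-OPT_i(B)$.*
2. *If the true costs are $(\lambda,\mu)$-smooth, then $SC_i\le r_iq_i\Lambda\,OPT_i(k)/k$.*
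3. *If the true costs have degree at most $d$, then*
$$
SC_i\le r_i\,\kappa^+(q_i)\frac{OPT_i(R_0)}{R_0}\le r_i\,\kappa^+(q_i)\,k^d\,OPT_i(1).
$$
4. *If in addition the game is symmetric and has average index $\bar q$, then $\mathrm{BPoA}\le\kappa^+(\bar q)\,k^d$.*

*Proof.* For item 1, take $R=R_0=B+r_i$. For item 2, take $R=\tau k$ with $\tau$ as in (3). Then $R-B\ge(\tau-1)k$, and scaling an optimal flow gives $OPT_i(\tau k)\le(\tau-1)\Lambda\,OPT_i(k)$.

For item 3, take $R=\tau R_0$ with $\tau>1$. By convexity of $OPT_i$, the bound of Theorem 4.1 does not decrease when $B$ is replaced by $R_0$. Use $OPT_i(\tau R_0)\le\tau^{d+1}OPT_i(R_0)$ and take the infimum over $\tau$. The same scaling gives the second inequality. Item 4 follows by summing over types and using the concavity of $\kappa^+$. ∎

As $r_i\to1$, item 1 tends to the bound $q_i\,OPT_i(1)$ for a uniform population [2, 11]. Item 2 is (1) with the factor $\lambda^i/(1-\mu^i)$ removed.

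When true and perceived costs are polynomials of degree $d$, the usual smoothness parameters make the coefficient of $q_i$ in (1) of order $d^3/\log^3d$. Item 3 lowers it to $K_d<\mathrm e(d+1)$. For affine costs it drops from $16/3$ to $4$.

### 4.3 Lower bound

A *link* from edge $e$ to edge $e'$ is a zero-cost edge from the head of $e$ to the tail of $e'$. A *zigzag* of size $z$ consists of vertex-disjoint *main edges* $e_1,\dots,e_z$, with a link from each to the next.

**Proposition 4.4.** *For all $k,d\ge1$, all $q_1>1$ and all sufficiently small $r_1$, there is a symmetric game with polynomial costs of degree $d$ in which Theorem 4.1 holds with equality for some $R$. The factor $\kappa^+(q_i)k^d$ in Corollary 4.3 cannot be lowered.*

*Proof.* Take a zigzag of size $k$ from $s$ to $t$, with cost $x^d$ on each main edge. Add zero-cost *side edges* from $s$ to the tails of $e_2,\dots,e_k$, and from the heads of $e_1,\dots,e_{k-1}$ to $t$. Add a *bypass* from $s$ to $t$ of constant cost $\theta=\kappa^+(q_1)r_2^d$, where $r_2=1-r_1$. There are $2k$ vertices, so the width is at most $k$.

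Type 2 perceives cost $0$ on the zigzag and $1$ elsewhere, and traverses the whole zigzag. Type 1 multiplies the costs of main edges by $\kappa^+(q_1)$ and sees the other costs correctly. It has index $q_1$, and the bypass is a best response. In this equilibrium $SC_1/r_1=\theta$.

Splitting $R$ units evenly over the main edges gives $OPT(R)\le k(R/k)^{d+1}$. At $R=B=kr_2$ this split is optimal, since its marginal cost $(d+1)r_2^d$ is at most $\theta$. Let $\tau>1$ attain the infimum defining $\kappa^+(q_1)$. For small $r_1$ we may take $R=\tau B$, and the bound of Theorem 4.1 is then at most

$$
r_2^d\,\frac{q_1\tau^{d+1}-1}{\tau-1}=\theta .
$$

So equality holds. The last claim follows from $OPT(1)\le k^{-d}$ by letting $r_1\to0$. ∎

## 5 Structure-independent Bounds

Call a cost *$d$-concave* if $\ell^{1/(d+1)}$ is concave. Every product of at most $d$ affine functions with nonnegative coefficients is $d$-concave, by concavity of the geometric mean. This includes all affine costs and all monomials of degree at most $d$.

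**Theorem 5.1 (Average-bias theorem).** *Consider a symmetric game on an arbitrary network.*

1. *If the true costs are $(\lambda,\mu)$-smooth, every equilibrium has $SC\le OPT(2\Lambda\bar q)$.*
2. *If they have degree at most $d$, then $\mathrm{BPoA}\le\kappa^+(\bar q)^{d+1}$.*
3. *If they are $d$-concave, then $\mathrm{BPoA}\le\bar\sigma^{d+1}$, where $\bar\sigma=\sum_ir_i\sigma(q_i)$.*

In items 1 and 2, a strongly biased group thus matters only through the product of its mass and its index. These items apply the arguments of [13] and [5] after averaging over types. The tight bound in item 3 compares perceived costs with *marginal* costs instead.

**Lemma 5.2.** *If $c$ is $d$-concave and $\hat c$ satisfies (2) with index $q$, then*

$$
\kappa^-(q)\,\ell'(x)\le(d+1)\,\hat c(x)\le\kappa^+(q)\,\ell'(x).
$$

*Proof.* By continuity we may assume $x>0$. If $\ell(x)=0$, concavity forces $\ell\equiv0$, and (2) gives $\hat c\equiv0$. Otherwise $\ell'(x)>0$. For $\tau\ge0$ put

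$$
\alpha=\frac{(d+1)\hat c(x)}{\ell'(x)},\qquad y=x+(\tau-1)\frac{(d+1)\ell(x)}{\ell'(x)} .
$$

Then $\ell(x)+\hat c(x)(y-x)=\ell(x)\big(1+\alpha(\tau-1)\big)$. If $y<0$, this quantity is nonpositive, since $\hat c\ge c$. If $y\ge0$, it is at most $q\ell(y)$, and the tangent bound for $\ell^{1/(d+1)}$ at $x$ gives $\ell(y)\le\tau^{d+1}\ell(x)$. In both cases $1+\alpha(\tau-1)\le q\tau^{d+1}$. Now apply (4). ∎

*Proof of Theorem 5.1.* Let $L$ be the minimum true cost of a path at the equilibrium $f$. Put $\alpha=\Lambda\bar q$ for item 1 and $\alpha=\kappa^+(\bar q)$ for item 2. Lemma 2.1(a), together with the concavity of $\kappa^+$, gives $SC\le\sum_ir_i\theta_i\le\alpha L$.

For item 1, let $o$ be optimal for demand $2\alpha$. Since $yc(x)\le\ell(y)+\ell(x)$,

$$
2\,SC\le2\alpha L\le\sum_eo_ec_e(f_e)\le OPT(2\alpha)+SC.
$$

For the other items, let $o$ be optimal for demand $1$. Item 2 uses the inequality

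$$
(d+1)\alpha\,y\,c(x)\le d\,\ell(x)+\alpha^{d+1}\ell(y).
$$

For $y\ge x$ it holds because $\alpha\ge d+1$. For $y<x$ it follows from $c(y)\ge(y/x)^dc(x)$ and from $(d+1)z\le d+z^{d+1}$ with $z=\alpha y/x$. Summing it at $(x,y)=(f_e,o_e)$ gives $(d+1)SC\le d\,SC+\alpha^{d+1}OPT(1)$.

For item 3, Lemma 5.2 gives

$$
\kappa^-(q_i)\sum_ef_{e,i}\ell'_e(f_e)\le(d+1)r_i\theta_i\le r_i\kappa^+(q_i)\sum_eo_e\ell'_e(f_e).
$$

Divide by $\kappa^-(q_i)$ and sum over $i$ to get $\sum_e\ell'_e(f_e)(\bar\sigma o_e-f_e)\ge0$. Convexity of $\ell_e$, followed by $d$-concavity and $\bar\sigma\ge1$, yields

$$
SC\le\sum_e\ell_e(\bar\sigma o_e)\le\bar\sigma^{d+1}OPT(1).\qquad∎
$$

**Proposition 5.3.** *For every finite distribution of indices with rational masses, there are symmetric games on acyclic networks, with true costs of the form $ax^d$, whose BPoA approaches $\bar\sigma^{d+1}$.*

The proof is in Appendix A.

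## 6 Combining Width and Bias

Let $\rho_d(q,k)$ be the supremum of the BPoA over symmetric games with polynomial true costs of degree at most $d$, average index at most $q$, and $\mathrm{SPW}(G)\le k$. We allow $k=\infty$.

**Theorem 6.1.** *Fix $d\ge1$ and let $U(q,k)=K_d\,q\min\{k,K_dq\}^d$.*

1. *There is $\gamma_d>0$ such that $\gamma_d\,U(q,k)\le\rho_d(q,k)\le U(q,k)$ for all $q,k\ge1$.*
2. *If $q\to\infty$ and either $k/q\to0$ or $k/q\to\infty$, then $\rho_d(q,k)/U(q,k)\to1$.*
3. *Both $\rho_d(q,1)$ and $\rho_d(q,\infty)^{1/(d+1)}$ lie between $K_d(q-1)+1$ and $K_dq-d$.*
4. *For affine costs, $\rho_1(q,\infty)=(\sqrt q+\sqrt{q-1})^4$ for every $q\ge1$.*

The width therefore matters until it reaches the order of the average bias. For series-parallel networks, which have width one, item 3 shows that $K_d$ is the best constant in the $O(\bar q)$ bound of [11]. No linear bound holds on general networks.

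*Proof.* All upper bounds follow from Corollary 4.3(4), Theorem 5.1 and Lemma 2.1. The lower bound in item 4 is Proposition 5.3 with all indices equal to $q$.

For item 3, give mass $1-\epsilon$ index $1$, and give mass $\epsilon$ index $q_1=1+(q-1)/\epsilon$. As a rational $\epsilon$ tends to zero, $\bar\sigma\to1+K_d(q-1)$. So Proposition 5.3 settles $k=\infty$.

For $k=1$, use the two-edge network of Proposition 4.4 with $r_1=\epsilon$. Let type 2 perceive marginal costs, so that it has index $1$. The same flow is an equilibrium, $OPT(1)\le1$, and

$$
SC\ge(1-\epsilon)^{d+1}+(1-\epsilon)^dK_d(q-1).
$$

The lower bounds in items 1 and 2 are proved in Appendix B. ∎

## 7 Conclusion and Future Work

Biased smoothness alone bounds the cost to a type, whatever the other agents do. For polynomial costs, the average bias bounds the social cost on every network, and we have determined the order of the worst case for every width.

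Some exact values remain open. We do not know the leading constant of $\rho_d(q,k)$ when $k=\Theta(q)$. For fixed $q$, Theorem 6.1(3) leaves a gap for series-parallel networks, and for unrestricted networks when $d\ge2$. Theorem 5.1(3) does not close the latter gap, because a sum of monomials need not be $d$-concave.

## A Structure-independent Lower Bound

*Proof of Proposition 5.3.* Split the population into $m$ types of mass $1/m$, where $m$ is a large multiple of the common denominator. Write $\sigma_i=\sigma(q_i)$ and $a=\lfloor m\bar\sigma-\max_i\sigma_i\rfloor$. Then $1\le a\le\sum_{j\ne i}\sigma_j$ for every $i$, and $a/m\to\bar\sigma$ as $m\to\infty$.

**Network.** Fix integers $M>a$ and $N\ge1$. Put $D=\{1,\dots,M\}^m$ and $D'=\{a,\dots,M-1\}^m$. Let $\mathbf u_1,\dots,\mathbf u_m$ be the unit vectors and $\mathbf 1$ their sum. We use vertices $(v,n)$ with $v\in\mathbb Z^m$ and $0\le n\le N$. The *lattice edge* from $(v,n)$ to $(v+\mathbf u_j,n)$ has color $j$.

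For each $v\in D$, create two paths with new internal vertices:

- an *entry path* from $s$ to $(v,0)$, with $v_j$ edges of each color $j$;
- an *exit path* from $(v,N)$ to $t$, with $M+1-v_j$ edges of each color $j$.

The path $P(v,\xi)$ begins with the entry path of $v$. For $n=0,\dots,N-1$, it goes from $(v,n)$ to $(v+\xi,n)$ along lattice edges in order of color, and then takes a zero-cost edge to $(v,n+1)$. It ends with the exit path of $v$.

The network is the union of the paths $P(v,a\mathbf u_i)$ for $v\in D$ and all $i$, and the paths $P(v,\mathbf 1)$ for $v\in D'$. It is acyclic.

**Flows and costs.** In $f$, type $i$ is spread evenly over the paths $P(v,a\mathbf u_i)$. In $o$, one unit is spread evenly over the paths $P(v,\mathbf 1)$.

Consider a lattice edge of color $j$ used by $o$, with tail $(v,n)$. It has $o_e=(M-a)^{-m}$. Since $v\in\{a,\dots,M\}^m$, all the points $v-l\mathbf u_j$ with $0\le l<a$ lie in $D$. Hence $f_e=a/(mM^m)$. In particular, $f_e>0$ on every colored edge of the network.

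Give an edge $e$ of color $j$ the true cost $\sigma_j(x/f_e)^d$. Type $i$ multiplies costs by $\kappa^-(q_i)$ on color $i$ and by $\kappa^+(q_i)$ elsewhere. It has index $q_i$ by Lemma 2.1(b).

**Equilibrium.** Measure the perceived costs of type $i$ at $f$ in units of $\kappa^+(q_i)$. An edge of color $j$ then costs $\omega_j$, where $\omega_i=1$ and $\omega_j=\sigma_j\ge1$ for $j\ne i$. Define

$$
\pi(s)=0,\qquad\pi(v,n)=\omega\cdot v+na,\qquad\pi(t)=(M+1)\,\omega\cdot\mathbf 1+Na .
$$

Along each lattice edge, entry path and exit path, the cost equals the increase of $\pi$. Along a zero-cost edge of $P(v,\xi)$, the increase is $a-\omega\cdot\xi$. This is nonpositive for every $\xi$ used, and zero for $\xi=a\mathbf u_i$. So every $s$–$t$ path costs at least $\pi(t)$, and the paths of type $i$ cost exactly $\pi(t)$. Thus $f$ is an equilibrium.

**Ratio.** We have $SC(f)\ge Na\bar\sigma$. With $\zeta=(M/(M-a))^m$,

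$$
SC(o)=m\bar\sigma\,\zeta^d\big(N(m/a)^d+M+1\big).
$$

Letting $N\to\infty$ and then $M\to\infty$ gives the lower bound $(a/m)^{d+1}$. Finally let $m\to\infty$. ∎

## B Lower Bounds for Bounded Width

We complete the proof of Theorem 6.1. The width is controlled through $\mathrm{SPW}(G)\le|V|/2$, so we need networks with few vertices.

### B.1 Layered networks

Take $m\ge2$ colors $i\in\mathbb Z_m$ and layers $j=-H,\dots,H$, where $H\ge m$. Layer $j$ has a weight $w_j>0$ and contains a zigzag $Z_{i,j}$ of size $z_{i,j}$ for each color. All sizes in the first $m$ and last $m$ layers equal one. Add:

- a link from the last main edge of $Z_{i,j}$ to the first main edge of $Z_{i,j+1}$;
- a link from every main edge of $Z_{i,j}$ to every main edge of $Z_{i+1,j+1}$;
- zero-cost edges from $s$ to the tails in the first layer, and from the heads in the last layer to $t$.

This network is acyclic and has width at most $1+\sum_{i,j}z_{i,j}$.

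Type $i$ has mass $r_i$ and follows the path $P_i$ through all main edges of color $i$. A main edge of $Z_{i,j}$ has true cost $w_j(x/r_i)^d$. Type $i$ multiplies costs by $\kappa^-(Q)$ on its own color and by $\kappa^+(Q)$ elsewhere, so it has index $Q$.

**Lemma B.1.** *Suppose that all sizes are at most $z$, consecutive weights differ by a factor of at most $W\ge1$, and*

$$
\sigma(Q)\ge1+z\Big(1+\frac{2W^{m-1}}{m-1}\Big).
$$

*Then $P_i$ is a best response for type $i$.*

*Proof.* Any path $p$ visits exactly one zigzag in each layer. Call a layer *foreign* if that zigzag does not have color $i$. Measure perceived costs in units of $\kappa^-(Q)$, and subtract $w_j$ from the cost in layer $j$.

Then $P_i$ pays $(z_{i,j}-1)w_j$ in layer $j$. The path $p$ pays at least $(\sigma(Q)-1)w_j$ in a foreign layer, and at least zero in every layer. In a layer that is neither foreign nor adjacent to a foreign layer, $p$ traverses all of $Z_{i,j}$ and pays the same as $P_i$.

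Let $I$ be a maximal interval of foreign layers, and let $I^+$ be $I$ together with its neighbors. It suffices to show

$$
\sum_{j\in I^+}(z_{i,j}-1)w_j\le(\sigma(Q)-1)\sum_{j\in I}w_j .
$$

To leave color $i$ and return, a path must visit all the other colors. So if $|I|<m-1$, then $I$ contains the first or the last layer, and the left side is zero.

Otherwise, compare each neighbor of $I$ with the nearest $m-1$ layers of $I$. Its weight is at most $\frac{W^{m-1}}{m-1}\sum_{j\in I}w_j$. The inequality now follows from the hypothesis. ∎

### B.2 Large width

Suppose $q\to\infty$ and $k/q\to\infty$. Fix $m>d$, and take $Q=q$, $r_i=1/m$, and

$$
z=\Big\lfloor\frac{\sigma(q)-1}{1+4/(m-1)}\Big\rfloor,\quad w_j=2^{-|j|/m},\quad z_{i,j}=\big\lceil z2^{-|j|/m^2}\big\rceil,\quad H=m+\lceil m^2\log_2z\rceil .
$$

Lemma B.1 applies with $W=2^{1/m}$. For fixed $m$ and $d$ the width is $O(q)$, so it is eventually at most $k$.

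The equilibrium costs $\sum_jw_jz_{0,j}$. Using the links between different colors, we can route one unit so that each agent uses one main edge per layer and each layer is evenly loaded. This flow costs $\sum_jw_jz_{0,j}^{-d}$. Hence

$$
\rho_d(q,k)\ge z^{d+1}\,\frac{\sum_{|j|\le H}2^{-|j|(1/m+1/m^2)}}{\sum_{|j|\le H}2^{-|j|(1/m-d/m^2)}} .
$$

Let $q\to\infty$ and then $m\to\infty$. Since $\sum_{j\in\mathbb Z}2^{-\alpha|j|}\sim2/(\alpha\ln2)$ as $\alpha\to0$, the fraction tends to $1$. So does $z/(K_dq)$, by Lemma 2.1(c). This proves Theorem 6.1(2) for $k/q\to\infty$.

### B.3 Small width

Fix $0<\epsilon\le1/4$ and an integer $z\ge1$. Use $m=2$, masses $r_0=1-2\epsilon$ and $r_1=\epsilon$, and

$$
H=2+\lceil\log_4z\rceil,\qquad w_j=\epsilon^{(2d+1)|j|},\qquad Q=4z\epsilon^{-(2d+1)} .
$$

Put $z_{i,j}=\lceil z\epsilon^{|j|}\rceil$ if $i\equiv j\pmod2$, and $z_{i,j}=1$ otherwise. Lemma B.1 applies with $W=\epsilon^{-(2d+1)}$, because $\sigma(Q)\ge Q=4zW$.

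Add a third type of mass $\epsilon$ and index $Q'=(1-\epsilon)q/\epsilon$. Add a bypass from $s$ to $t$ of constant cost $\kappa^+(Q')$. The third type multiplies the costs of main edges by $\kappa^+(Q')$ and sees the bypass correctly. Every other path contains a main edge of layer $0$, of true cost $1$, so the bypass is a best response for this type.

Types $0$ and $1$ multiply the cost of the bypass by $Q$. They do not prefer it, because their own paths have perceived cost at most $(d+1)z\sum_jw_j\le(d+1)Q$. We therefore have an equilibrium, and

$$
SC\ge\epsilon\,\kappa^+(Q')\ge\epsilon K_d(Q'-1)\ge(1-2\epsilon)K_dq .
$$

Routing one unit evenly through the zigzags with $i\equiv j\pmod 2$, using one main edge per layer, gives

$$
OPT(1)\le z^{-d}\Big((1-2\epsilon)^{-d}+2\sum_{j\ge1}\epsilon^{(d+1)j-d}\Big)\le z^{-d}\big((1-2\epsilon)^{-d}+3\epsilon\big).
$$

The average index is at most $q$ if $Q\le\epsilon q$. The width is at most $(1+3\epsilon)z+4H+3$. Thus, whenever $q\ge4z\epsilon^{-(2d+2)}$ and $k\ge(1+3\epsilon)z+4H+3$,

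$$
\rho_d(q,k)\ge\frac{1-2\epsilon}{(1-2\epsilon)^{-d}+3\epsilon}\,K_d\,q\,z^d. \tag{6}
$$

**Theorem 6.1(1).** Take $\epsilon=1/4$. There is a constant $C=C(d)$ such that both conditions for (6) hold when $\min\{k,q\}\ge Cz$. If $\min\{k,q\}\ge C$, take $z=\lfloor\min\{k,q\}/C\rfloor$. Otherwise use $\rho_d(q,k)\ge\rho_d(q,1)\ge q$, from item 3.

**Theorem 6.1(2) for $k/q\to0$.** By passing to subsequences, we may assume that $k\to\infty$ or that $k$ is constant. If $k\to\infty$, apply (6) with $\epsilon<1/4$ and $z=\lfloor(1-4\epsilon)k\rfloor$, and then let $\epsilon\to0$.

If $k$ is constant, use the network of Proposition 4.4 with $r_1=\epsilon$ and $q_1=Q'$, and give the side edges true cost $\epsilon$. Let type 2 multiply the costs of main edges by $d+1$, and all constant costs by $Q=(d+1)k/\epsilon$. It has index $Q$.

For large $q$, the average index is at most $q$ and the bypass costs at least $\epsilon$. Type 2 perceives cost at most $(d+1)k$ on the whole zigzag, and at least $Q\epsilon=(d+1)k$ on any other path. So the flow of Proposition 4.4 is still an equilibrium. It has

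$$
SC\ge(1-2\epsilon)(1-\epsilon)^dK_dq,\qquad\text{while}\qquad OPT(1)\le k^{-d}+2\epsilon .
$$

Letting $q\to\infty$ and then $\epsilon\to0$ completes the proof. ∎
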